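\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The MIT Bag Operator in Cones and Polyhedra]{Self-Adjointness of the MIT Bag Operator\\ in Arbitrary Three-Dimensional Cones\\ and Optimal Regularity in Polyhedra}
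\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Dirac operator with MIT bag boundary conditions in a cone. We prove that it is self-adjoint on the Sobolev space $H^1$ as soon as the cross-section of the cone is of class $\mathcal C^2$, whatever its size, shape and topology. The case of non-convex circular cones was conjectured by Cassano and Lotoreichik. For Lipschitz cross-sections, we show that no boundary condition is needed at the vertex and that a Hardy inequality holds with a constant independent of the cone. As applications, we obtain self-adjointness on $H^1$ in bounded domains with conical points, and we determine the exact Sobolev regularity of the operator domain in non-convex polyhedra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations and state of the art}
The MIT bag model \cite{MIT} describes a quark confined to a region of $\R^3$ by a Dirac operator with a local boundary condition. Since the operator is of first order, the natural candidate for its domain is the set of $H^1$ functions satisfying this condition. We ask whether a vertex of the boundary can make this candidate too small.

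\smallskip
\paragraph{\emph{Bags with singular boundaries}}
The operator is self-adjoint on $H^1$ in bounded $\mathcal C^2$ domains \cite{OV} and in bounded convex domains \cite{Pan}. In a bounded Lipschitz domain it is self-adjoint on a subspace of $H^{1/2}$, see \cite{BHSS,Ben} and the recent work \cite{BKMP}. In the plane, the effect of a corner is well understood. Le Treust and Ourmi\`eres-Bonafos \cite{LO} proved that the operator in a sector is self-adjoint on $H^1$ if and only if the sector is convex, and that otherwise a boundary condition has to be chosen at the vertex. Curvilinear polygons are treated in \cite{PV}.

\smallskip
\paragraph{\emph{Vertices in dimension three}}
The closest work to ours is due to Cassano and Lotoreichik \cite{CL}. They proved self-adjointness on $H^1$, and a Hardy inequality, in \emph{convex circular} cones. On the basis of numerical computations, they conjectured that self-adjointness persists for circular cones of any aperture \cite[Remark 2.4]{CL}. This contrasts with sectors. It also contrasts with the Dirichlet Laplacian, which loses $H^2$ regularity at a circular conical point of half-aperture larger than about $0.726\,\pi$ (see \cite[Remark 2.7]{CL}).

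\smallskip
We prove this conjecture, and we show that the phenomenon has nothing to do with rotational symmetry: it occurs in every cone with a $\mathcal C^2$ cross-section, even if the cross-section has many holes. The same analysis shows that the Sobolev regularity in a polyhedron is decided by the edges alone. To our knowledge, no exponent larger than $1/2$ was available for general non-convex polyhedra.

Our starting point is the idea of \cite{LO}. One builds the boundary condition into a self-adjoint angular operator which anticommutes with the radial Dirac matrix. Its eigenfunctions then come in pairs, and each pair carries a Dirac operator on the half-line. As for cones without boundary \cite{Chou}, everything depends on whether the angular operator has an eigenvalue in $[-1/2,1/2]$.

For a general cone these eigenvalues cannot be computed. It was suggested in \cite[Remark 2.5]{CL} to use geometric bounds in the spirit of \cite{HMZ}. For smooth simply connected cross-sections, Raulot's version \cite{Rau} of B\"ar's inequality \cite{Bar} is indeed suitable (see Remark \ref{rem:raulot}). However, this bound is proportional to the Euler characteristic and says nothing once there is a hole. The planar bounds of \cite{AQ,BFSV} are also restricted to simply connected domains. We use instead a Sobolev inequality for $\db$ which does not see the topology. We derive it from Saitoh's isoperimetric inequality for holomorphic functions \cite{Sai}, by replacing a smooth function with a rational function on a finely perforated domain.

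\subsection{The Dirac operator with MIT bag boundary conditions in cones}
The Pauli and Dirac matrices are
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}1_2&0\\0&-1_2\end{pmatrix}.
\]
We write $\sigma\cdot a=\sum_j a_j\sigma_j$ and $\alpha\cdot a=\sum_j a_j\alpha_j$. If $\n$ is the outer unit normal, the MIT bag boundary condition is
\begin{equation}\label{eq:bc}
\B_\n u=u,\qquad \B_\n=-i\beta\,\alpha\cdot\n .
\end{equation}
For $u=(u^\uparrow,u^\downarrow)\in\C^2\times\C^2$, it reads $u^\downarrow=i(\sigma\cdot\n)u^\uparrow$. In dimension two the same notation is used with $\sigma_1,\sigma_2,\sigma_3$ in place of $\alpha_1,\alpha_2,\beta$.

For an open set $G\subset\R^d$, the space $H^1(G)$ has its usual meaning. For $0<s<1$, $H^s(G)$ is the space of restrictions to $G$ of elements of $H^s(\R^d)$. Norms without subscript are $L^2$ norms. We set
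\[
H^{1/2}_\alpha(G)=\{u\in H^{1/2}(G):\ \alpha\cdot\nabla u\in L^2(G)\}
\]
and equip this space with its natural norm. We shall use the following known facts.

\begin{proposition}\label{prop:known}
Let $G\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz open set.
\begin{enumerate}[(i)]
\item\label{k:trace} \textup{(\cite[Section 4]{BHSS})} The space $\mathcal C^\infty(\overline G)$ is dense in $H^{1/2}_\alpha(G)$, and the usual trace extends to a bounded map $H^{1/2}_\alpha(G)\to L^2(\pa G)$.
\item\label{k:sa} \textup{(\cite{BHSS}, \cite[Section 3]{BKMP})} The operator $-i\alpha\cdot\nabla$ is self-adjoint in $L^2(G)$ on the domain $\{u\in H^{1/2}_\alpha(G):\B_\n u=u\text{ on }\pa G\}$.
\item\label{k:smooth} \textup{(\cite[Theorem 3.2]{OV})} If $d=3$ and $G$ is of class $\mathcal C^2$, this domain is contained in $H^1(G)$.
\end{enumerate}
\end{proposition}

An open set $\Omega\subset\R^3$, given with a finite set $V\subset\pa\Omega$ of \emph{vertices}, is called \emph{admissible} if it is Lipschitz near each point of $\pa\Omega\setminus V$. For $m\in\R$ we define
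\begin{equation}\label{def:D}
\begin{split}
&\Dom(D_\Omega)=\big\{u\in L^2(\Omega,\C^4):\ \alpha\cdot\nabla u\in L^2(\Omega,\C^4),\\
&\hspace{2.2cm}\chi u\in H^{1/2}(\Omega,\C^4)\text{ for all }\chi\in\mathcal C_c^\infty(\R^3\setminus V),\ \ \B_\n u=u\text{ on }\pa\Omega\setminus V\big\},\\
&D_\Omega u=-i\alpha\cdot\nabla u+m\beta u .
\end{split}
\end{equation}
The trace is defined locally by Proposition \ref{prop:known}\eqref{k:trace}. Nothing is imposed at the vertices, so $D_\Omega$ plays the role of a maximal operator. The corresponding minimal operator $D^0_\Omega$ is its restriction to functions with compact support in $\overline\Omega\setminus V$.

Throughout the paper, $\omega\subsetneq\Sph^2$ is a non-empty open set with Lipschitz boundary and area $|\omega|$. Neither $\omega$ nor its complement is assumed to be connected. The cone with cross-section $\omega$ is
\[
\Omega_\omega=\{re:\ r>0,\ e\in\omega\}.
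\]
It is admissible with $V=\{0\}$, although it need not be Lipschitz at $0$. We write $D$ and $D^0$ for $D_{\Omega_\omega}$ and $D^0_{\Omega_\omega}$.

\subsection{Main results}
The main theorem is in \S\ref{sss:cones} and its quantitative counterpart is in \S\ref{sss:hardy}. Bounded domains are considered in \S\ref{sss:conical} and \S\ref{sss:poly}.

\subsubsection{Self-adjointness in cones}\label{sss:cones}
The vertex of a three-dimensional cone never carries a boundary condition.

\begin{theorem}\label{thm:sa}
Let $m\in\R$.
\begin{enumerate}[(i)]
\item\label{sa:lip} \textbf{[Lipschitz cross-sections]}

The operator $D$ is self-adjoint, and it is the closure of $D^0$.
\item\label{sa:smooth} \textbf{[Smooth cross-sections]}

If $\pa\omega$ is of class $\mathcal C^2$, then
\[
\Dom(D)=\{u\in H^1(\Omega_\omega,\C^4):\ \B_\n u=u\text{ on }\pa\Omega_\omega\setminus\{0\}\},
\]
and $\|\nabla u\|\le C_\omega\|\alpha\cdot\nabla u\|$ for all $u\in\Dom(D)$. If $\pa\omega$ is of class $\mathcal C^\infty$, the functions of $\mathcal C^\infty_c(\overline{\Omega_\omega}\setminus\{0\},\C^4)$ satisfying \eqref{eq:bc} form a core.
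\end{enumerate}
\end{theorem}

\begin{remark}
The conjecture of \cite{CL} is Theorem \ref{thm:sa} for a spherical cap larger than a hemisphere.
\end{remark}

\subsubsection{A Hardy inequality}\label{sss:hardy}
Let $\lambda_\omega$ be the smallest absolute value of an eigenvalue of the angular operator $K$ defined in \eqref{def:K} below.

\begin{theorem}\label{thm:hardy}
We have $\lambda_\omega\ge\frac{101}{100}\sqrt{\pi/|\omega|}$ and, for all $u\in\Dom(D)$,
\begin{equation}\label{eq:hardy}
\int_{\Omega_\omega}|\alpha\cdot\nabla u|^2\,dx\ \ge\ \Big(\lambda_\omega-\frac12\Big)^2\int_{\Omega_\omega}\frac{|u|^2}{|x|^2}\,dx .
\end{equation}
The constant in \eqref{eq:hardy} is optimal, and $\lambda_\omega-\frac12>\frac1{200}$ for every cone.
\end{theorem}

\begin{remark}
We do not claim that the lower bound on $\lambda_\omega$ is sharp. The factor $\frac{101}{100}$ only serves to make the Hardy constant uniform in $\omega$. By \eqref{eq:hardy} and the Kato--Rellich theorem, $D+\mathbb V$ is self-adjoint on $\Dom(D)$ for every Hermitian matrix potential with $\sup_x|x||\mathbb V(x)|<\lambda_\omega-\frac12$.
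\end{remark}

\subsubsection{About domains with conical points}\label{sss:conical}
A point $x_0\in\pa\Omega$ is a \emph{conical point} if, near $x_0$, the set $\Omega$ is the image of a cone with $\mathcal C^2$ cross-section under a local $\mathcal C^2$ diffeomorphism $F$ such that $F(0)=x_0$ and $dF(0)=1_3$.

\begin{theorem}\label{thm:conical}
Let $\Omega\subset\R^3$ be a bounded open set which is of class $\mathcal C^2$ outside a finite set $V$ of conical points. Then $D_\Omega$ is self-adjoint and
\[
\Dom(D_\Omega)=\{u\in H^1(\Omega,\C^4):\ \B_\n u=u\text{ on }\pa\Omega\setminus V\}.
\]
\end{theorem}

\subsubsection{About polyhedra}\label{sss:poly}
A \emph{wedge} of opening $\theta\in(0,2\pi)\setminus\{\pi\}$ is a set congruent to $S_\theta\times\R$, where $S_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\theta/2\}$. By a \emph{polyhedron} we mean a bounded admissible set which coincides with a half-space or a wedge near each point of $\pa\Omega\setminus V$, and with a translate of some cone $\Omega_\omega$ near each point of $V$. Finitely many openings occur, and we denote the largest one by $\theta_{\max}$.

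\begin{theorem}\label{thm:poly}
Let $\Omega$ be a polyhedron. Then $D_\Omega$ is self-adjoint and, for $s\in[1/2,1]$,
\[
\Dom(D_\Omega)\subset H^s(\Omega,\C^4)\quad\Longleftrightarrow\quad s<\frac12+\frac{\pi}{2\theta_{\max}} .
\]
In particular, $\Dom(D_\Omega)\subset H^{3/4}(\Omega,\C^4)$ for every polyhedron, and $3/4$ is the largest exponent with this property.
\end{theorem}

\begin{remark}
All Lipschitz polyhedra in the usual sense are covered. For them, $D_\Omega$ is a self-adjoint extension of the $H^{1/2}$ realization of \cite{BHSS,Ben,BKMP}, so the two operators are equal.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:sa} contains the statements of the main lemmas, from which we deduce Theorems \ref{thm:sa} and \ref{thm:hardy}. The lemmas are proved in Section \ref{sec:lemmas}. Theorems \ref{thm:conical} and \ref{thm:poly} are proved in Section \ref{sec:bounded}, and Appendix \ref{app} contains a one-dimensional inequality.

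\section{Self-adjointness of $D$}\label{sec:sa}
The term $m\beta$ is bounded and symmetric and plays no role in the statements, so we take $m=0$ from now on.

\subsection{Reduction to the vertices}
The first lemma collects what can be said without looking at the vertices.

\begin{lemma}\label{lem:loc}
Let $\Omega$ be admissible.
\begin{enumerate}[(i)]
\item\label{loc:adj} We have $(D^0_\Omega)^*=D_\Omega$.
\item\label{loc:reg} The functions of $\Dom(D_\Omega)$ are $H^1$ near every interior point, and near every point of $\pa\Omega\setminus V$ around which $\pa\Omega$ is of class $\mathcal C^2$.
\item\label{loc:crit} Assume that $u/|x-x_0|\in L^2(\Omega)$ for all $u\in\Dom(D_\Omega)$ and all $x_0\in V$. Then $D_\Omega$ is self-adjoint and is the closure of $D^0_\Omega$.
\end{enumerate}
\end{lemma}

\subsection{The operator in spherical coordinates}
Write $x=re$ with $r>0$ and $e\in\Sph^2$. The identity $(\sigma\cdot x)(\sigma\cdot\nabla)=r\pa_r+i\sigma\cdot(x\times\nabla)$ gives
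\begin{equation}\label{eq:polar}
-i\alpha\cdot\nabla=-i\alpha\cdot e\,\Big(\pa_r+\frac{1-K}{r}\Big),\qquad K=1-i\sigma\cdot(x\times\nabla),
\end{equation}
where $K$ acts on $u^\uparrow$ and on $u^\downarrow$ (see \cite[Section 4.6]{Tha}). The operator $K$ only involves the variable $e$. We realize it in $L^2(\omega,\C^2)$ on the domain
\begin{equation}\label{def:K}
\Dom(K)=\{\varphi\in H^{1/2}(\omega,\C^2):\ K\varphi\in L^2(\omega,\C^2),\ (\sigma\cdot\n)\varphi=\varphi\text{ on }\pa\omega\}.
\end{equation}
Here $\n$ is the outer normal of the cone, which is orthogonal to $e$. The trace makes sense by Proposition \ref{prop:known}\eqref{k:trace} and formula \eqref{eq:KT} below.

\subsection{Study of the angular operator}
A rotation of $\R^3$, combined with the corresponding spin rotation, allows us to assume that $(0,0,-1)\notin\overline\omega$. For $z=x_1+ix_2\in\C$, set
\[
e(z)=\frac{(2x_1,\,2x_2,\,1-|z|^2)}{1+|z|^2},\qquad \rho(z)=\frac{2}{1+|z|^2},\qquad M(z)=\begin{pmatrix}1&-\bar z\\ z&1\end{pmatrix}.
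\]
Then $G_\omega=\{z:e(z)\in\omega\}$ is a bounded Lipschitz open set and $\int_{G_\omega}\rho^2=|\omega|$. We view its outer unit normal as a complex number $\nu=\nu_1+i\nu_2$. Let
\[
P=\begin{pmatrix}0&-2\pa_z\\2\db&0\end{pmatrix},\qquad
\Dom(P)=\{(a,b)\in H^{1/2}_\alpha(G_\omega):\ b=\nu a\text{ on }\pa G_\omega\}.
\]

\begin{lemma}\label{lem:K}
The formula $(T\psi)(e(z))=2^{-1/2}M(z)\psi(z)$ defines a unitary map $T$ from $L^2(G_\omega,\C^2,\rho\,dx)$ onto $L^2(\omega,\C^2)$, with the following properties.
\begin{enumerate}[(i)]
\item\label{K:conf} In the sense of distributions,
\begin{equation}\label{eq:KT}
KT=T\rho^{-1}P\qquad\text{and}\qquad K(\sigma\cdot e)=-(\sigma\cdot e)K .
\end{equation}
\item\label{K:sa} We have $\Dom(K)=T\Dom(P)$, and $K$ is self-adjoint with compact resolvent.
\end{enumerate}
\end{lemma}

The eigenvalues of $K$ are estimated with the next inequality.

\begin{lemma}\label{lem:sob}
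Let $G\subset\C$ be a bounded Lipschitz open set. If $f\in H^{1/2}(G,\C)$ and $\db f\in L^2(G,\C)$, then
\begin{equation}\label{eq:sob}
\Big(4\pi\int_G|f|^4\Big)^{1/2}\le\int_{\pa G}|f|^2+4\int_G|f|\,|\db f| .
\end{equation}
\end{lemma}

\begin{remark}
For real $f$ we have $4|f||\db f|=|\nabla f^2|$, and \eqref{eq:sob} is the functional form of the isoperimetric inequality. The point is that, for complex $f$, the derivative $\pa_zf$ is not needed.
\end{remark}

\begin{lemma}\label{lem:gap}
Every $\lambda\in\Sp(K)$ satisfies $|\lambda|\ge\frac{101}{100}\sqrt{\pi/|\omega|}>\frac12+\frac1{200}$.
\end{lemma}

\begin{remark}\label{rem:raulot}
Lemma \ref{lem:K} identifies $K$ with the Dirac operator of the surface $\omega$ under a chiral boundary condition. If $\omega$ is a smooth topological disc, the better bound $\lambda^2\ge2\pi/|\omega|$ is therefore available from \cite{Rau}. Lemma \ref{lem:gap} is what allows holes and rough boundaries.
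\end{remark}

\subsection{Radial decomposition of $D$}
Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\omega,\C^2)$ with $K\varphi_j=\lambda_j\varphi_j$. Following \cite{LO}, we pair each angular mode with its image under the radial Dirac matrix:
\[
\Phi_j^+=\frac1{\sqrt2}\begin{pmatrix}\varphi_j\\ i\varphi_j\end{pmatrix},\qquad
\Phi_j^-=-i(\alpha\cdot e)\Phi_j^+=\frac1{\sqrt2}\begin{pmatrix}(\sigma\cdot e)\varphi_j\\ -i(\sigma\cdot e)\varphi_j\end{pmatrix}.
\]
These functions form an orthonormal basis of $L^2(\omega,\C^4)$. Hence every $u\in L^2(\Omega_\omega,\C^4)$ has an expansion
\begin{equation}\label{eq:expansion}
u(re)=\frac1r\sum_{j\ge1}\big(p_j(r)\Phi_j^+(e)+q_j(r)\Phi_j^-(e)\big),\qquad p_j,q_j\in L^2((0,+\infty),dr).
\end{equation}

\begin{lemma}\label{lem:radial}
If the sum \eqref{eq:expansion} is finite and $p_j,q_j\in\mathcal C_c^\infty(0,+\infty)$, then $u\in\Dom(D^0)$. Moreover, for every $u\in\Dom(D)$,
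\begin{equation}\label{eq:norm}
\|Du\|^2=\sum_{j\ge1}\int_0^\infty\Big(\Big|p_j'-\frac{\lambda_j}{r}p_j\Big|^2+\Big|q_j'+\frac{\lambda_j}{r}q_j\Big|^2\Big)dr .
\end{equation}
\end{lemma}

The last lemma carries regularity from the punctured cone up to the vertex. It is the dyadic argument familiar from Kondrat'ev's theory \cite{Kon}.

\begin{lemma}\label{lem:dyadic}
Let $s\in[1/2,1]$ be such that $\Dom(D^0)\subset H^s(\Omega_\omega)$, and let $u\in\Dom(D)$ satisfy $u/|x|\in L^2(\Omega_\omega)$.
\begin{enumerate}[(i)]
\item If $s=1$, then $u\in H^1(\Omega_\omega)$ and $\|\nabla u\|\le C_\omega(\|Du\|+\|u/|x|\|)$.
\item If $s<1$ and $u$ has bounded support, then $u\in H^s(\Omega_\omega)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorems \ref{thm:sa} and \ref{thm:hardy}}
The bounds on $\lambda_\omega$ are those of Lemma \ref{lem:gap}. Since $|\lambda_j|\ge\lambda_\omega>1/2$, Lemma \ref{lem:hardy1d} applies to each term of \eqref{eq:norm} with $\mu=\pm\lambda_j$. As $|\mu-\frac12|\ge\lambda_\omega-\frac12$, summing over $j$ gives \eqref{eq:hardy}. One of these values of $\mu$ equals $\lambda_\omega$. Keeping only the corresponding term of \eqref{eq:expansion}, we see from Lemmas \ref{lem:radial} and \ref{lem:hardy1d} that the constant is optimal. This proves Theorem \ref{thm:hardy}, and Theorem \ref{thm:sa}\eqref{sa:lip} follows from Lemma \ref{lem:loc}\eqref{loc:crit}.

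Assume that $\pa\omega$ is of class $\mathcal C^2$. Lemma \ref{lem:loc}\eqref{loc:reg} gives $\Dom(D^0)\subset H^1(\Omega_\omega)$. By Lemma \ref{lem:dyadic} and \eqref{eq:hardy}, we get $\Dom(D)\subset H^1(\Omega_\omega)$ and $\|\nabla u\|\le C_\omega\|Du\|$. Conversely, an $H^1$ function satisfying \eqref{eq:bc} belongs to $\Dom(D)$ by \eqref{def:D}.

Finally, let $\pa\omega$ be of class $\mathcal C^\infty$. We have to approximate $u\in\Dom(D^0)$ in $H^1$ by smooth functions satisfying \eqref{eq:bc}. Interior pieces can be mollified, so by a partition of unity we may assume that $u$ is supported in a small ball, away from $0$, where $\n$ has a smooth unit extension $N$. Put $\Pi_\pm=\frac12(1\pm\B_N)$. The function $\Pi_-u$ has zero trace, so it is a limit of functions of $\mathcal C_c^\infty(\Omega_\omega)$. If $v_k$ are smooth, supported in the ball and converge to $u$ in $H^1$, then the functions $\Pi_+v_k$ satisfy \eqref{eq:bc} and converge to $\Pi_+u$. \qed

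\section{Proofs of the lemmas of Section \ref{sec:sa}}\label{sec:lemmas}
The core of the argument is in \S\ref{ss:sob} and \S\ref{ss:gap}. The letter $C$ denotes constants which may change from line to line.

\subsection{Preliminary study: proof of Lemma \ref{lem:loc}}
The conditions in \eqref{def:D} are local. Thus, if two admissible sets $\Omega,\Omega'$ and their vertices coincide in an open set $O$, multiplication by $\chi\in\mathcal C_c^\infty(O,\R)$ maps $\Dom(D_\Omega)$ into $\Dom(D_{\Omega'})$. We shall use this without further comment. Every point of $\overline\Omega\setminus V$ has a neighborhood $O$, disjoint from $V$, in which $\Omega$ coincides with a bounded Lipschitz set $G$. The operator $D_G$, taken without vertices, is self-adjoint by Proposition \ref{prop:known}\eqref{k:sa}.

Let $u\in\Dom(D_\Omega)$ and $w\in\Dom(D_\Omega^0)$. If $w$ is supported in such a set $O$, take $\chi=1$ near $\supp w$. The symmetry of $D_G$, applied to $\chi u$ and $w$, gives $\langle D_\Omega u,w\rangle=\langle u,D_\Omega w\rangle$. A partition of unity extends this to every $w\in\Dom(D_\Omega^0)$. Hence $D_\Omega\subset(D^0_\Omega)^*$.

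Conversely, let $u\in\Dom((D_\Omega^0)^*)$. Testing against $\mathcal C_c^\infty(\Omega)$ shows that $\alpha\cdot\nabla u\in L^2(\Omega)$. For $w\in\Dom(D_G)$ and $\chi\in\mathcal C_c^\infty(O,\R)$ we have
\[
|\langle\chi u,D_Gw\rangle|\le|\langle u,D_\Omega^0(\chi w)\rangle|+|\langle u,(\alpha\cdot\nabla\chi)w\rangle|\le C\|w\| .
\]
Therefore $\chi u\in\Dom(D_G^*)=\Dom(D_G)$, and $u\in\Dom(D_\Omega)$. This proves \eqref{loc:adj}. In the situation of \eqref{loc:reg} we can choose $G$ of class $\mathcal C^2$ and apply Proposition \ref{prop:known}\eqref{k:smooth}.

To prove \eqref{loc:crit}, fix a smooth function $\chi$ supported in the unit ball and equal to $1$ near $0$. Set $\chi_k(x)=\chi(x/k)\prod_{x_0\in V}\big(1-\chi(k(x-x_0))\big)$. For $u\in\Dom(D_\Omega)$ we have $\chi_ku\in\Dom(D^0_\Omega)$ and
\[
\big\||\nabla\chi_k|\,u\big\|\le\frac Ck\|u\|+C\sum_{x_0\in V}\Big\|\frac{u}{|x-x_0|}\Big\|_{L^2(\Omega\cap B(x_0,1/k))}\longrightarrow0 .
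\]
So $\chi_ku\to u$ in the graph norm. Thus $D_\Omega$ is both the closure and the adjoint of $D^0_\Omega$, and it is self-adjoint. \qed

\subsection{The angular part: proof of Lemma \ref{lem:K}}
\subsubsection*{Step 1: the moving frame}
The matrix $U=(1+|z|^2)^{-1/2}M$ is unitary and $T\psi=\rho^{-1/2}U\psi$. Since the area element of the sphere is $\rho^2dx$, the map $T$ is unitary. The vectors $e_j=\rho^{-1}\pa_je$ make $(e_1,e_2,e)$ a direct orthonormal frame, and a matrix computation gives
\begin{equation}\label{eq:frame}
U\sigma_3U^*=\sigma\cdot e,\qquad U\sigma_1U^*=\sigma\cdot e_1,\qquad U\sigma_2U^*=\sigma\cdot e_2 .
\end{equation}

\subsubsection*{Step 2: the identities \eqref{eq:KT}}
We have $x\times\nabla=\rho^{-1}(e_2\pa_1-e_1\pa_2)$, so that
\[
K=1-i\rho^{-1}U\big(\sigma_2U^*\pa_1-\sigma_1U^*\pa_2\big).
\]
Since $M=1_2-ix_1\sigma_2+ix_2\sigma_1$, applying $K$ to the columns of $M$ gives
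\[
KM=M-\rho^{-1}U\big(\sigma_2U^*\sigma_2+\sigma_1U^*\sigma_1\big)=M-2\rho^{-1}(1+|z|^2)^{-1/2}U=0 .
\]
The matrix $U^*M$ is scalar and $P=-i(\sigma_2\pa_1-\sigma_1\pa_2)$. The Leibniz rule then yields $K(M\psi)=\rho^{-1}MP\psi$, which is the first identity. The second one follows from $(\sigma\cdot e)T=T\sigma_3$ and $P\sigma_3=-\sigma_3P$.

\subsubsection*{Step 3: self-adjointness}
The map $z\mapsto e(z)$ is conformal, so $\n=\nu_1e_1+\nu_2e_2$. By \eqref{eq:frame}, the condition $(\sigma\cdot\n)T\psi=T\psi$ for $\psi=(a,b)$ is equivalent to $b=\nu a$. Hence $\Dom(K)=T\Dom(P)$.

Let $J=\diag(1,i)$. Then $JPJ^{-1}=i(\sigma_1\pa_1+\sigma_2\pa_2)$, and $J$ turns the condition $b=\nu a$ into $b=i\nu a$, which is the two-dimensional condition \eqref{eq:bc}. By Proposition \ref{prop:known}\eqref{k:sa}, $P$ is self-adjoint in $L^2(G_\omega,\C^2)$. As $\rho$ is bounded above and below on $G_\omega$, the operator $\rho^{-1}P$ is self-adjoint in $L^2(G_\omega,\C^2,\rho\,dx)$. Its resolvent is compact because $\Dom(P)\subset H^{1/2}(G_\omega)$. \qed

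\subsection{The Sobolev inequality: proof of Lemma \ref{lem:sob}}\label{ss:sob}
We use the following theorem of Saitoh \cite{Sai}, which extends Carleman's inequality to multiply connected regions. If $\mathcal O\subset\C$ is a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves, and if $F$ is holomorphic near $\overline{\mathcal O}$, then
\begin{equation}\label{eq:saitoh}
\Big(4\pi\int_{\mathcal O}|F|^4\Big)^{1/2}\le\int_{\pa\mathcal O}|F|^2 .
\end{equation}
In Steps 1 and 2 we deduce that
\begin{equation}\label{eq:sobplane}
\Big(4\pi\int_\C|f|^4\Big)^{1/2}\le4\int_\C|f|\,|\db f|\qquad\text{for all }f\in\mathcal C_c^\infty(\C,\C).
\end{equation}
The volume integral on the right is produced by the boundaries of many small holes, a mechanism known in homogenization \cite{CM}.

\subsubsection*{Step 1: rational approximation}
Let $g=\db f$, so that $f(z)=\frac1\pi\int_\C\frac{g(w)}{z-w}\,dw$, where $dw$ is the Lebesgue measure. Tile the plane with a grid of squares $Q_j$ of side $h$ and centers $z_j$, and set
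\[
c_j=\frac1\pi\int_{Q_j}g,\qquad f_h(z)=\sum_j\frac{c_j}{z-z_j},\qquad R_j(z)=f_h(z)-\frac{c_j}{z-z_j}.
\]
The sum is finite, $|c_j|\le Ch^2$, and $R_j$ is holomorphic near $Q_j$.

Let $z\in Q_j$. If $w\in Q_k$ with $k\ne j$, then $|z-z_k|\ge h/2$ and $|w-z_k|\le h$. Hence $|z-w|+h\le5|z-z_k|$ and
\[
\Big|\frac1{z-w}-\frac1{z-z_k}\Big|\le\frac{5h}{|z-w|\,(|z-w|+h)}\le\frac{5h^{1/2}}{|z-w|^{3/2}} .
\]
If $w\in Q_j$, the last expression is also an upper bound for $|z-w|^{-1}$. Integrating against $|g(w)|$, we obtain
\begin{equation}\label{eq:approx}
|R_j-f|\le Ch^{1/2}\quad\text{on }Q_j,
\end{equation}
with $C$ depending only on $f$.

\subsubsection*{Step 2: choice of the holes}
Fix $\delta>0$ and set
\[
\mu_j=|f(z_j)|+\delta,\qquad r_j=|c_j|/\mu_j .
\]
For $h$ small enough and for all $j$, we have $r_j<h^{3/2}<h/2$ and, by \eqref{eq:approx}, $|R_j|\le\mu_j$ on $Q_j$. Suppose that $c_j\neq0$. On the circle $|z-z_j|=r_j$, the function $(z-z_j)^{-1}$ is orthogonal to the holomorphic function $R_j$. Therefore
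\[
\int_{|z-z_j|=r_j}|f_h|^2\le\frac{2\pi|c_j|^2}{r_j}+2\pi r_j\mu_j^2=4\pi|c_j|\mu_j\le4\mu_j\int_{Q_j}|g| .
\]
Apply \eqref{eq:saitoh} to $f_h$ on the disc $\{|z|<L\}$ from which the discs $\{|z-z_j|\le r_j\}$ with $c_j\ne0$ have been removed. The outer circle contributes $O(1/L)$ as $L\to+\infty$. With $E_h=\{z:|z-z_j|\ge h^{3/2}\text{ for all }j\}$, we get
\[
\Big(4\pi\int_{E_h\cap\,\supp f}|f_h|^4\Big)^{1/2}\le4\sum_j\big(|f(z_j)|+\delta\big)\int_{Q_j}|g| .
\]
By \eqref{eq:approx} and $|c_j|\le Ch^2$, we have $|f_h-f|\le Ch^{1/2}$ on $E_h$. Moreover, $\supp f\setminus E_h$ has measure $O(h)$. Letting $h\to0$ and then $\delta\to0$ proves \eqref{eq:sobplane}.

\subsubsection*{Step 3: the boundary term}
Let $f\in\mathcal C_c^\infty(\C,\C)$, let $\eta_\eps$ be an even nonnegative mollifier, and put $\tau_\eps=\eta_\eps*\mathbf 1_G$. Applying \eqref{eq:sobplane} to $f\sqrt{\tau_\eps+\delta}$ and letting $\delta\to0$, we find
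\[
\Big(4\pi\int_\C\tau_\eps^2|f|^4\Big)^{1/2}\le\int_\C|f|^2|\nabla\tau_\eps|+4\int_\C\tau_\eps|f|\,|\db f| .
\]
The divergence theorem gives $|\nabla\tau_\eps(z)|\le\int_{\pa G}\eta_\eps(z-\cdot)$. So the first term on the right is at most $\int_{\pa G}\eta_\eps*|f|^2$. Letting $\eps\to0$ gives \eqref{eq:sob} for smooth $f$. The general case follows from Proposition \ref{prop:known}\eqref{k:trace}, applied to the spinor $(f,0)$, and from the embedding $H^{1/2}(G)\hookrightarrow L^4(G)$. \qed

\subsection{The spectral gap: proof of Lemma \ref{lem:gap}}\label{ss:gap}
Write $G=G_\omega$ and $\kappa=\sqrt{|\omega|/\pi}$, so that $\kappa<2$. We have to show that $\kappa|\lambda|\ge\frac{101}{100}$. By Lemma \ref{lem:K}, there is $\psi=(a,b)\in\Dom(P)$ with
\begin{equation}\label{eq:system}
2\db a=\lambda\rho b,\qquad 2\pa_zb=-\lambda\rho a,\qquad \int_G\rho|\psi|^2=1 .
\end{equation}

\subsubsection*{Step 1: the boundary norm}
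Green's formula extends to $H^{1/2}_\alpha(G)$ by density. Together with $b=\nu a$, it gives
\[
\int_{\pa G}|a|^2=\int_{\pa G}\nu a\bar b=\int_G\big(2\db a\,\bar b+a\,\overline{2\pa_zb}\big)=\lambda\int_G\rho\,(|b|^2-|a|^2).
\]
This identity is well known for $\rho=1$, see for instance \cite[Lemma 2.1]{AQ}. Setting $t=\big|\int_G\rho(|b|^2-|a|^2)\big|\in[0,1]$, we obtain
\begin{equation}\label{eq:bdnorm}
\int_{\pa G}|a|^2=\int_{\pa G}|b|^2=|\lambda|t .
\end{equation}

\subsubsection*{Step 2: use of the Sobolev inequality}
For $(\xi,\eta)$ in the unit sphere of $\C^2$, put
\[
f=\xi a+\eta\bar b,\qquad g=\xi b-\eta\bar a .
\]
Then $|f|^2+|g|^2=|\psi|^2$, and \eqref{eq:system} gives $2\db f=\lambda\rho g$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:sob},
\begin{equation}\label{eq:master}
2\int_G\rho|f|^2\le2\Big(|\omega|\int_G|f|^4\Big)^{1/2}\le\kappa\Big(\int_{\pa G}|f|^2+2|\lambda|\int_G\rho|f||g|\Big).
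\end{equation}
For one of the choices $(\xi,\eta)=(1,0)$ or $(0,1)$, we have $\int_G\rho|f|^2=\frac{1+t}2$ and $\int_G\rho|g|^2=\frac{1-t}2$. With \eqref{eq:bdnorm}, inequality \eqref{eq:master} then implies
\begin{equation}\label{eq:first}
\kappa|\lambda|\ge\frac{1+t}{t+\sqrt{1-t^2}}\ge1+\frac{t^2}{2\sqrt2}.
\end{equation}
Here we used $1-\sqrt{1-t^2}\ge t^2/2$ and $t+\sqrt{1-t^2}\le\sqrt2$. This already shows that $|\lambda|>1/2$.

\subsubsection*{Step 3: a uniform margin}
We now average \eqref{eq:master} over $(\xi,\eta)$ with respect to the uniform probability measure. At a point where $\psi\neq0$, the ratio $|f|^2/|\psi|^2$ is uniformly distributed in $[0,1]$. Hence $|f|^2$ has mean $\frac12|\psi|^2$, and $|f||g|$ has mean $|\psi|^2\int_0^1\sqrt{y(1-y)}\,dy=\frac\pi8|\psi|^2$. Using \eqref{eq:bdnorm} again, we get
\begin{equation}\label{eq:second}
1\le\kappa|\lambda|\Big(t+\frac\pi4\Big).
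\end{equation}
If $t\ge1/5$ we use \eqref{eq:first}, and if $t\le1/5$ we use \eqref{eq:second}. In both cases $\kappa|\lambda|\ge1.014$. \qed

\subsection{The radial part: proof of Lemma \ref{lem:radial}}
Let $p,q\in\mathcal C_c^\infty(0,+\infty)$ and $w=r^{-1}(p\Phi_j^++q\Phi_j^-)$. By \eqref{eq:KT} we have $K\Phi_j^\pm=\pm\lambda_j\Phi_j^\pm$ as distributions. Moreover, $-i(\alpha\cdot e)\Phi_j^\pm=\pm\Phi_j^\mp$. Hence \eqref{eq:polar} gives
\begin{equation}\label{eq:fiber}
-i\alpha\cdot\nabla w=\frac1r\Big[-\Big(q'+\frac{\lambda_j}rq\Big)\Phi_j^++\Big(p'-\frac{\lambda_j}rp\Big)\Phi_j^-\Big].
\end{equation}
The map $\varphi\mapsto r^{-1}p(r)\varphi(e)$ is bounded from $H^s(\Sph^2)$ to $H^s(\R^3)$ for $s=0$ and $s=1$, hence for $s=1/2$. So $w\in H^{1/2}_\alpha(\Omega_\omega)$. Approximating $\varphi_j$ by smooth functions, with Proposition \ref{prop:known}\eqref{k:trace}, we see that the trace of $w$ is computed from that of $\varphi_j$. On $\pa\omega$ we have $(\sigma\cdot\n)\varphi_j=\varphi_j$, and $\sigma\cdot\n$ anticommutes with $\sigma\cdot e$. Thus both $\Phi_j^+$ and $\Phi_j^-$ satisfy $u^\downarrow=i(\sigma\cdot\n)u^\uparrow$, and $w\in\Dom(D^0)$.

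Now let $u\in\Dom(D)$. By Lemma \ref{lem:loc}\eqref{loc:adj}, $\langle Du,w\rangle=\langle u,Dw\rangle$ for all such $w$. In view of \eqref{eq:fiber}, this says that the coefficients of $rDu$ along $\Phi_j^+$ and $\Phi_j^-$ are the distributions $-(q_j'+\lambda_jq_j/r)$ and $p_j'-\lambda_jp_j/r$. Parseval's identity gives \eqref{eq:norm}. \qed

\subsection{Regularity at the vertex: proof of Lemma \ref{lem:dyadic}}
The operator $D$ is closed by Lemma \ref{lem:loc}\eqref{loc:adj}. The closed graph theorem therefore gives
\begin{equation}\label{eq:annulus}
\|v\|_{H^s(\Omega_\omega)}\le C(\|v\|+\|Dv\|)
\end{equation}
for all $v\in\Dom(D)$ supported in $\{1/2\le|x|\le2\}$. Choose $\chi\in\mathcal C_c^\infty(1/2,2)$ with $\sum_{k\in\Z}\chi(2^kr)=1$ for $r>0$. Set $u_k=\chi(2^k|x|)u$, $A_k=\Omega_\omega\cap\{2^{-k-1}<|x|<2^{-k+1}\}$ and
\[
\eps_k=\|Du\|_{L^2(A_k)}+\|u/|x|\|_{L^2(A_k)} .
\]
Then $2^k\|u_k\|+\|Du_k\|\le C\eps_k$ and $\sum_k\eps_k^2\le C(\|Du\|^2+\|u/|x|\|^2)$. Since $\Dom(D)$ is invariant under dilations, \eqref{eq:annulus} applies to $u_k(2^{-k}\,\cdot)$.

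If $s=1$, scaling back gives $\|\nabla u_k\|\le C\eps_k$. Each point belongs to at most two of the sets $A_k$, and the first assertion follows.

If $s<1$ and $u$ has bounded support, then $u_k=0$ for $k$ below some $k_0$. For $k\ge k_0$, scaling back gives $\|u_k\|_{H^s(\Omega_\omega)}\le C2^{-k(1-s)}\eps_k$. So the series $\sum_ku_k$ converges absolutely in $H^s(\Omega_\omega)$. \qed

\section{Bounded domains}\label{sec:bounded}
We now transfer the results on cones to curved conical points and to polyhedra.

\subsection{Proof of Theorem \ref{thm:conical}}
By Lemma \ref{lem:loc}, it is enough to show that near a conical point $x_0$, every $u\in\Dom(D_\Omega)$ is $H^1$ and $u/|x-x_0|$ is square integrable. We take $x_0=0$. As for curved planar corners \cite{PV}, we straighten the boundary and treat the error as a perturbation.

\subsubsection*{Step 1: straightening the boundary}
Let $F$ and $\Omega_\omega$ be as in the definition of a conical point, and let $\chi\in\mathcal C_c^\infty(\R^3,\R)$ equal $1$ near $0$. The map $F_\eps(x)=x+\chi(x/\eps)(F(x)-x)$ satisfies
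\[
|dF_\eps-1_3|\le C\min(|x|,\eps),\qquad|d^2F_\eps|\le C,
\]
with $C$ independent of $\eps$. For small $\eps$ it is a $\mathcal C^2$ diffeomorphism of $\R^3$, and $\Omega^\eps=F_\eps(\Omega_\omega)$ coincides with $\Omega$ near $0$.

\subsubsection*{Step 2: rotating the spinors}
Extend the normal of $\Omega_\omega$ to a $\mathcal C^1$ unit field $N$, homogeneous of degree $0$, on a conical neighborhood of $\pa\Omega_\omega\setminus\{0\}$. Let $\zeta$ be a real cut-off function, smooth away from $0$ and homogeneous of degree $0$, which is supported in this neighborhood and equals $1$ on the boundary. Let $N_\eps$ be the unit field in the direction of $(dF_\eps)^{-\top}N$. For $x\in\pa\Omega_\omega\setminus\{0\}$, the normal of $\Omega^\eps$ at $F_\eps(x)$ is $N_\eps(x)$. Since $|\nabla N|+|\nabla\zeta|\le C/|x|$, the matrix
\[
Q=2+\zeta\,\big(\alpha\cdot(N_\eps-N)\big)(\alpha\cdot N)
\]
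satisfies $|Q-2|\le C\eps$ and $|\nabla Q|\le C$. It is block diagonal, with two equal blocks of the form $y_0+i\sigma\cdot y$, where $y_0\in\R$ and $y\in\R^3$. Hence $R=(y_0^2+|y|^2)^{-1/2}Q$ is unitary, commutes with $\beta$, and satisfies $|R-1|\le C\eps$ and $|\nabla R|\le C$. On the boundary we have $Q=1+(\alpha\cdot N_\eps)(\alpha\cdot N)$. Thus $Q(\alpha\cdot N)=(\alpha\cdot N_\eps)Q$ and $R\B_N=\B_{N_\eps}R$ there.

\subsubsection*{Step 3: perturbation}
Define a unitary map $W:L^2(\Omega_\omega)\to L^2(\Omega^\eps)$ by
\[
(Wv)\circ F_\eps=|\det dF_\eps|^{-1/2}Rv .
\]
It preserves $H^1$ regularity and the boundary condition. Moreover,
\[
W^*(-i\alpha\cdot\nabla)W=-i\alpha\cdot\nabla+Z,\qquad\|Zv\|\le C\eps\|\nabla v\|+C\|v\| .
\]
By Theorem \ref{thm:sa}\eqref{sa:smooth}, for small $\eps$ the operator $Z$ is $D$-bounded with relative bound less than $1$. It is symmetric on the core $\Dom(D^0)$, because $W\Dom(D^0)\subset\Dom(D^0_{\Omega^\eps})$. By the Kato--Rellich theorem, $A=W(D+Z)W^*$ is self-adjoint and has $W\Dom(D^0)$ as a core. So $A$ is contained in the closure of $D^0_{\Omega^\eps}$. Taking adjoints gives $D_{\Omega^\eps}\subset A$, hence $\Dom(D_{\Omega^\eps})\subset W\Dom(D)$.

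By Theorems \ref{thm:sa} and \ref{thm:hardy}, every $u\in\Dom(D_{\Omega^\eps})$ is therefore in $H^1$ and satisfies $u/|x|\in L^2$. Since $\Omega$ and $\Omega^\eps$ coincide near $0$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:poly}}
For an opening $\theta$, put $\gamma=\frac{\pi}{2\theta}-\frac12$ and $s_\theta=1+\gamma=\frac12+\frac\pi{2\theta}$.

\subsubsection*{Step 1: sectors}
We recall the main theorem of \cite{LO}. Consider the two-dimensional operator $-i\sigma\cdot\nabla$ on the $H^1(S_\theta)$ functions satisfying \eqref{eq:bc}. If $\theta<\pi$, it is self-adjoint. If $\theta>\pi$, it becomes self-adjoint when one adds to its domain the span of
\[
re^{i\vartheta}\longmapsto\mathsf K_\gamma(r)\begin{pmatrix}e^{i\gamma\vartheta}\\-ie^{-i\gamma\vartheta}\end{pmatrix},
\]
where $\mathsf K_\gamma$ is the modified Bessel function of the second kind. This function satisfies \eqref{eq:bc} too. In both cases we denote the self-adjoint operator by $d_\theta$.

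If $\theta>\pi$, then $\gamma\in(-1/4,0)$. The function $\mathsf K_\gamma$ and its derivative decay exponentially, and $\mathsf K_\gamma(r)=r^\gamma h_1(r^2)+r^{-\gamma}h_2(r^2)$ with $h_1,h_2$ entire. For non-integer $\ell>-1$, the product of $r^\ell$ with a non-zero smooth function of $\vartheta$ is $H^s$ near the corner if and only if $s<1+\ell$, see \cite[Theorem 1.4.5.3]{Gri}. Consequently, for every opening $\theta$,
\begin{equation}\label{eq:sector}
\Dom(d_\theta)\subset H^s(S_\theta)\qquad\text{if }s\le1\text{ and }s<s_\theta,
\end{equation}
and the embedding is continuous by the closed graph theorem.

\subsubsection*{Step 2: wedges}
Let $\mathcal W=S_\theta\times\R$, with no vertices. The operator $D_{\mathcal W}$ is self-adjoint by Lemma \ref{lem:loc}\eqref{loc:crit}. Define $\iota:\C^2\to\C^4$ by $\iota(a,b)=(a,0,0,b)$. Then
\[
\alpha_1\iota=\iota\sigma_1,\qquad\alpha_2\iota=\iota\sigma_2,\qquad\beta\iota=\iota\sigma_3,
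\]
and $(v,w)\mapsto u=\iota v+\alpha_3\iota w$ is unitary from $\C^2\times\C^2$ onto $\C^4$. On $\pa\mathcal W$ the matrix $\alpha_3$ commutes with $\B_\n$. So $u$ satisfies \eqref{eq:bc} if and only if $v$ and $w$ satisfy the two-dimensional condition. In the variables $(v,w)$, the expression $-i\alpha\cdot\nabla$ is that of the operator
\[
A=\begin{pmatrix}d_\theta&-i\pa_3\\-i\pa_3&-d_\theta\end{pmatrix},\qquad
\Dom(A)=\big(L^2(\R,\Dom(d_\theta))\cap H^1(\R,L^2(S_\theta))\big)^2 .
\]
The self-adjoint operators $d_\theta$ and $-i\pa_3$ act on different variables. In a joint spectral representation, $A$ is the multiplication by $\left(\begin{smallmatrix}y&k\\k&-y\end{smallmatrix}\right)$, whose square is $y^2+k^2$. Hence $A$ is self-adjoint.

Let $s$ be as in \eqref{eq:sector}. Using an extension operator for $S_\theta$ which is bounded in both $L^2$ and $H^s$, and then the Fourier transform, we get $\Dom(A)\subset H^s(\mathcal W)$. Some $s>1/2$ is allowed, so traces on $\pa\mathcal W$ can be computed for almost every fixed $x_3$. Thus $A\subset D_{\mathcal W}$. Both operators are self-adjoint, so they are equal, and
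\begin{equation}\label{eq:wedge}
\Dom(D_{\mathcal W})\subset H^s(\mathcal W)\qquad\text{if }s\le1\text{ and }s<s_\theta .
\end{equation}

\subsubsection*{Step 3: vertices}
Let $u\in\Dom(D_\Omega)$ and let $x_0$ be a vertex, with cone $\Omega_\omega$. If $\chi$ is a cut-off function with small support, equal to $1$ near $x_0$, then $\chi u\in\Dom(D)$ after a translation. Theorem \ref{thm:hardy} gives $u/|x-x_0|\in L^2(\Omega)$, so $D_\Omega$ is self-adjoint by Lemma \ref{lem:loc}\eqref{loc:crit}.

Let $s\in[1/2,1]$ with $s<s_{\theta_{\max}}$. By \eqref{eq:wedge} and Lemma \ref{lem:loc}\eqref{loc:reg}, the function $u$ is $H^s$ near each point of $\overline\Omega\setminus V$. By homogeneity, near each of its non-zero boundary points the cone $\Omega_\omega$ is a half-space or a wedge of opening at most $\theta_{\max}$. The same argument therefore gives $\Dom(D^0)\subset H^s(\Omega_\omega)$, and Lemma \ref{lem:dyadic} shows that $\chi u\in H^s$. Hence $u\in H^s(\Omega)$.

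\subsubsection*{Step 4: optimality}
If $\theta_{\max}<\pi$, then $s_{\theta_{\max}}>1$ and there is nothing more to prove. Let $\theta=\theta_{\max}>\pi$. Choose coordinates in which $\Omega$ coincides with $S_\theta\times\R$ near the origin, and a cut-off function $\chi$ with small support, equal to $1$ near the origin. The spinor $(z^\gamma,-i\bar z^{\gamma})$ satisfies \eqref{eq:bc} on $\pa S_\theta$ and is annihilated by $\sigma\cdot\nabla$. By the criterion recalled in Step 1, applied for fixed $x_3$, the function
\[
u=\chi\,\iota\big(z^\gamma,-i\bar z^\gamma\big)
\]
belongs to $H^s(\Omega)$ if and only if $s<s_\theta$. In particular $u\in\Dom(D_\Omega)$, and the inclusion $\Dom(D_\Omega)\subset H^s(\Omega)$ fails for $s\ge s_\theta$.

The last assertion of the theorem holds because $s_\theta>3/4$ for $\theta<2\pi$, while $s_\theta\to3/4$ as $\theta\to2\pi$. \qed

\appendix
\section{A Hardy inequality on the half-line}\label{app}
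The next lemma is a form of Hardy's classical inequality. We include the proof because no condition is imposed at $r=0$.

\begin{lemma}\label{lem:hardy1d}
Let $\mu\in\R$ with $|\mu|>1/2$. If $p$ and $F=p'-\mu p/r$ belong to $L^2(0,+\infty)$, then
\[
\big|\mu-\tfrac12\big|\,\|p/r\|\le\|F\| .
\]
The constant is optimal for $p\in\mathcal C_c^\infty(0,+\infty)$.
\end{lemma}

\begin{proof}
Define
\[
p_0(r)=r\int_0^1y^{-\mu}F(ry)\,dy\ \text{ if }\mu<-\tfrac12,\qquad
p_0(r)=-r\int_1^\infty y^{-\mu}F(ry)\,dy\ \text{ if }\mu>\tfrac12 .
\]
Then $p_0'-\mu p_0/r=F$, so $p-p_0=cr^\mu$ for some constant $c$. Since $\|F(y\,\cdot)\|=y^{-1/2}\|F\|$, Minkowski's inequality gives $|\mu-\frac12|\,\|p_0/r\|\le\|F\|$.

If $\mu<-1/2$, then $p-p_0\in L^2(0,1)$ whereas $r^\mu\notin L^2(0,1)$. If $\mu>1/2$, then $(p-p_0)/r\in L^2(1,+\infty)$ whereas $r^{\mu-1}\notin L^2(1,+\infty)$. In both cases $c=0$, which proves the inequality.

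For $p\in\mathcal C_c^\infty(0,+\infty)$, an integration by parts gives $\|F\|^2=\|p'\|^2+(\mu^2-\mu)\|p/r\|^2$. Optimality follows because the infimum of $\|p'\|^2/\|p/r\|^2$ is $1/4$.
\end{proof}

\end{document}
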